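\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\def\Zset{{\mathbb Z}}
\def\Bscr{{\cal B}}
\def\Kscr{{\cal K}}
\def\Lscr{{\cal L}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\bmax{b^{\rm max}}
\def\xin{x^{\rm in}}
\def\xout{x^{\rm out}}
\def\Din{\Delta^{\rm in}}
\def\Dout{\Delta^{\rm out}}

\begin{document}
\parskip=2pt

\title{On stable half-partnerships and invariant cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stable partnerships in a non-bipartite graph with integer capacities and substitutable, size monotone choice functions. Karzanov's main theorem on this model asserts that a \emph{stable half-partnership} $(x,\Kscr)$ always exists, and that its set $\Kscr$ of odd cycles is determined uniquely. We give a short self-contained proof, which examines a minimal invariant box of one order-reversing nonexpansive map. It uses neither rotations nor any result on the bipartite case.

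The uniqueness assertion needs a correction: a six-vertex example shows that it is false with stability defined as printed. We add the missing condition, which is the one occurring in Tan's stable partitions, and prove both assertions for the corrected notion. The existence assertion in its printed form follows.
\end{abstract}

%----------------------- Sec. 1

\section{Introduction} \label{sec:intr}

Gale and Shapley~\cite{GS} proved that a bipartite graph with linear preferences at the vertices has a stable matching, and observed that a non-bipartite graph may have none. For the latter, \emph{stable roommates}, problem, Irving~\cite{irv} found an efficient algorithm, and Tan~\cite{tan} described the obstacles to solvability. Every instance has a \emph{stable partition}, all stable partitions have the same odd cycles, and a stable matching exists exactly when there are no such cycles. Results of this type were later obtained by Bir\'o and Fleiner~\cite{BF} for integer allocations, and by Fleiner~\cite{flein} for choice functions on sets of edges.

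Recently Karzanov~\cite{karz} studied a common generalization, the \emph{stable partnership problem with integer choice functions} (SPPIC), which is a non-bipartite integer version of the model of Alkan and Gale~\cite{AG}. His main result~\cite[Theorem~5.1]{karz} states that a stable half-partnership $(x,\Kscr)$, formed by an integer vector and a set of odd cycles, always exists, and that $\Kscr$ is the same for all such pairs. Following Hsueh~\cite{hsu} and Dean and Munshi~\cite{DM}, the proof passes to the bipartite double cover. It takes from~\cite{AG} the distributive lattice of stable vectors, takes from~\cite{poset} a representation of this lattice by a poset of weighted rotations, and then analyzes the self-symmetric rotations. We know of no other proof.

Our aim is to replace all of this by a direct argument. To an instance of SPPIC we associate a map $f$ of an integer box into itself. Substitutability makes $f$ order-reversing, and size monotonicity makes it nonexpansive in the $\ell_1$ metric. For any map with these two properties, a minimal invariant box is a unit cube whose coordinates are permuted along odd cycles, and the permutation is the same for all minimal boxes. In our case the cycles of this permutation are the members of $\Kscr$.

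One point in the statement has to be corrected. Under the stability condition (C3) printed in~\cite{karz}, the set $\Kscr$ is \emph{not} unique, and it can be nonempty in a solvable roommates instance (Example~1). The remedy is to require also Tan's condition, called (C4) below. We prove existence with all the printed conditions together with (C4), and uniqueness under (C4). This gives the solvability criterion of~\cite{karz} for all instances of SPPIC. The pair actually constructed in~\cite{karz} satisfies (C4), so our canonical set $\Kscr$ is the one obtained there.

The method has the following sources. Describing stable solutions as fixed points of a map built from rejections goes back to Adachi~\cite{adachi}, Fleiner~\cite{flein03}, and Hatfield and Milgrom~\cite{HM}; size monotonicity is used as a nonexpansion property in~\cite{flein03}. Subramanian~\cite{subr} and Feder~\cite{feder92,feder95} treated the roommates problem by means of nonexpansive maps of the boolean cube. That a nonexpansive map of a finite median graph has an invariant cube is a theorem of Bandelt and van de Vel~\cite{BV}; see also~\cite{feder95}. Our Lemmas~\ref{lm:cube} and~\ref{lm:type} are an order-reversing variant of this theory. What we add is a short proof of that variant and the correspondence between its cubes and half-partnerships. No result of the cited works is assumed in the proof.

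Section~\ref{sec:defin} gives the definitions and the counterexample. Section~\ref{sec:maps} proves the two lemmas on maps, and Sect.~\ref{sec:transfer} derives from them the main result (Theorem~\ref{tm:main}). The concluding Sect.~\ref{sec:concl}, which is not needed for the proof, extracts an algorithm and compares (C3) with (C4).

%----------------------- Sec. 2

\section{Definitions and settings} \label{sec:defin}

All vectors are integer. We write $\wedge$ and $\vee$ for the componentwise minimum and maximum, $|z|$ for the $\ell_1$ norm, $\chi^X$ for the incidence vector of a set $X$, and $\one^e$ for $\chi^{\{e\}}$. For $p\le q$, the \emph{box} $[p,q]$ is the set of vectors $z$ with $p\le z\le q$.
\medskip

\noindent$\bullet$ \textbf{Choice functions.} A \emph{choice function} (CF) on a box $[0,b]$ is a map $C$ of this box into itself such that $C(z)\le z$ for all $z$, and
\begin{description}
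\item[\rm(SUB)] $z\ge z'$ implies $C(z)\wedge z'\le C(z')$;
\item[\rm(MON)] $z\ge z'$ implies $|C(z)|\ge |C(z')|$.
\end{description}
These axioms yield
\begin{description}
\item[\rm(CON)] $z\ge z'\ge C(z)$ implies $C(z')=C(z)$,
\end{description}
since here $C(z)\le C(z')$ by (SUB), and $|C(z)|\ge|C(z')|$ by (MON). We mostly use (SUB) in the following form:
\begin{equation} \label{eq:sub}
\mbox{if $z\ge z'$ and $C(z')(e)<z'(e)$, then $C(z)(e)\le C(z')(e)$.}
\end{equation}

A vector $y$ is \emph{acceptable} if $C(y)=y$. A coordinate $e$ is \emph{interesting} under such a $y$ if $y(e)<b(e)$ and $C(y+\one^e)\ne y$. (By (CON) and~\eqref{eq:sub}, this is equivalent to Definition~1 in~\cite{karz}.) By (CON), each vector $C(z)$ is acceptable.

\begin{lemma} \label{lm:interest}
Let $y$ be acceptable and $y\le z\le b$. Then $C(z)=y$ if and only if no $e$ with $y(e)<z(e)$ is interesting under $y$.
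\end{lemma}
\begin{proof}
If $C(z)=y$, then $C(y+\one^e)=y$ for each such $e$, by (CON). Conversely, if these equalities hold, then~\eqref{eq:sub} applied to $z\ge y+\one^e$ gives $C(z)\le y$. Hence $C(z)=C(y)=y$ by (CON).
\end{proof}

\noindent$\bullet$ \textbf{Stability.} An instance of SPPIC consists of a finite loopless graph $G=(V,E)$, capacities $b\in\Zset_+^E$, and a CF $C_v$ on $[0,b_v]$ for each $v\in V$. Here $z_v$ denotes the restriction of a vector $z$ to the set $E_v$ of edges incident to $v$. A vector $x\in[0,b]$ is a \emph{stable partnership} if all $x_v$ are acceptable and each edge has an end $v$ for which it is not interesting under $x_v$.
\medskip

\noindent$\bullet$ \textbf{Half-partnerships.} A \emph{cycle} is a closed walk without repeated edges; it has a direction and is considered up to cyclic shifts. Let $\Kscr$ be a set of pairwise edge-disjoint cycles of odd length, and let $x\in[0,b]$ satisfy $x(e)<b(e)$ on their edges. Denote by $\Din_v(K)$ and $\Dout_v(K)$ the incidence vectors of the sets of edges of $K$ that enter and leave $v$, respectively, and put
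$$
\xin_v:=x_v+\sum_{K\in\Kscr}\Din_v(K),\qquad \xout_v:=x_v+\sum_{K\in\Kscr}\Dout_v(K).
$$

\noindent\textbf{Definition 1} (\cite[Sec.~5]{karz}). The pair $(x,\Kscr)$ is a \emph{half-partnership} if for each $v\in V$,
\begin{description}
\item[\rm(C1)] $\xin_v$ and $\xout_v$ are acceptable, and each $K\in\Kscr$ satisfies
$$C_v(\xout_v+\Din_v(K))=\xout_v+\Din_v(K)-\Dout_v(K);$$
\item[\rm(C2)] $C_v(\xout_v+\one^e)=\xout_v+\one^e-\one^{e'}$ whenever a cycle of $\Kscr$ enters $v$ by $e$ and continues by $e'$.
\end{description}
It is \emph{stable} if, in addition,
\begin{description}
\item[\rm(C3)] no edge $uv$, with its ends taken in either order, is both interesting for $u$ under $\xin_u$ and interesting for $v$ under $\xout_v$.
\end{description}
(In~\cite{karz}, (C3) is written through equalities such as $C_u(\xin_u+\one^e)=\xin_u$. As in the proof given there, nothing is required when the argument exceeds the capacity. This case does not arise in the next example.)
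\medskip

\noindent\textbf{Example 1.} Take two disjoint triangles $K=(u_0,u_1,u_2)$ and $K'=(v_0,v_1,v_2)$, directed as written, and add the edge $u_0v_0$. Let $b\equiv2$. Each vertex ranks the triangle edge entering it first, and the one leaving it last; thus $u_0$ and $v_0$ rank $u_0v_0$ second. For $z\ne0$, let $C_v(z):=\one^e$, where $e$ is the best edge for $v$ with $z(e)>0$.

The pair $(0,\{K,K'\})$ clearly satisfies (C1) and (C2). It satisfies (C3) because $\xin_v$ gives each vertex $v$ its best edge, so that nothing is interesting under $\xin_v$. On the other hand, the matching $M=\{u_0v_0,u_1u_2,v_1v_2\}$ covers all vertices, and each edge outside $M$ is ranked last by one of its ends. So $(\chi^M,\emptyset)$ is a stable half-partnership as well.
\medskip

Thus (C1)--(C3) do not determine $\Kscr$. (The proof in~\cite{karz} breaks where the lift of each cycle of $\Kscr$ to the double cover is claimed to be an applicable rotation. In the example, applying the lift of one triangle makes a copy of $u_0v_0$ blocking.) In Tan's stable partitions, an agent on a cycle compares other edges with the \emph{worse} of its two cycle edges. In our notation this reads as follows.
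\medskip

\noindent\textbf{Definition 2.} A stable half-partnership is \emph{fully stable} if
\begin{description}
\item[\rm(C4)] each edge has an end $v$ for which it is not interesting under $\xout_v$.
\end{description}

The pair $(x,\emptyset)$ is stable, and equally fully stable, exactly when $x$ is a stable partnership.

%----------------------- Sec. 3

\section{Features of antitone nonexpansive maps} \label{sec:maps}

In this section $A$ is a finite set, $\Bscr\subset\Zset^A$ is a box, and $f:\Bscr\to\Bscr$ is a map that is \emph{antitone} ($z\le z'$ implies $f(z)\ge f(z')$) and \emph{nonexpansive} ($|f(z)-f(z')|\le|z-z'|$ for all $z,z'$). A box $Q\subseteq\Bscr$ is \emph{invariant} if $f(Q)\subseteq Q$. For $Q=[p,q]$ this means that $p\le f(q)$ and $f(p)\le q$. An invariant box containing no other invariant box is called \emph{minimal}. Since $\Bscr$ is invariant and finite, a minimal box exists.

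We first note that unit changes add up. Let $\eps=\pm1$, let $z$ and $z+\eps\chi^X$ lie in $\Bscr$, and let $\pi:X\to A$ be injective. Then
\begin{equation} \label{eq:add}
\begin{array}{l}
\mbox{if $f(z+\eps\one^a)=f(z)-\eps\one^{\pi(a)}$ for all $a\in X$,}\\[2pt]
\mbox{then $f(z+\eps\chi^X)=f(z)-\eps\chi^{\pi(X)}$.}
\end{array}
\end{equation}
Indeed, the vector $\eps(f(z)-f(z+\eps\chi^X))$ is at least $\chi^{\pi(X)}$ since $f$ is antitone, and its norm is at most $|X|=|\pi(X)|$ since $f$ is nonexpansive.
\medskip

\noindent\textbf{Definition 3.} Let $S\subseteq A$ (possibly $S=\emptyset$), and let $\pi$ be a permutation of $S$ all of whose cycles have odd length. A box $[p,q]\subseteq\Bscr$ is an \emph{odd cube of type} $(S,\pi)$ if $q=p+\chi^S$ and
\begin{equation} \label{eq:cube}
f(p+\chi^X)=q-\chi^{\pi(X)}\qquad\mbox{for all $X\subseteq S$.}
\end{equation}

\begin{lemma} \label{lm:cube}
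A box is minimal if and only if it is an odd cube.
\end{lemma}
\begin{proof}
Let $[p,q]$ be minimal. The box $[f(q),f(p)]$ lies in $[p,q]$ and contains its image, so it is invariant. Hence $f(p)=q$ and $f(q)=p$. Put
$$
S:=\{a\colon q(a)>p(a)\},\qquad T:=\{a\colon q(a)=p(a)+1\}.
$$
For $a\in S$, the point $f(p+\one^a)$ of $[p,q]$ is within distance 1 of $q$ and within distance $|q-p|-1$ of $p$. So it is at distance exactly 1 from $q$. The same holds with $p$ and $q$ interchanged, and we obtain maps $\pi,\rho:S\to S$ such that
$$
f(p+\one^a)=q-\one^{\pi(a)},\qquad f(q-\one^a)=p+\one^{\rho(a)}.
$$
For $a,c\in S$, the inequality $p+\one^a\le q-\one^c$ fails exactly when $a=c\in T$. When it holds, applying $f$ gives $p+\one^{\rho(c)}\le q-\one^{\pi(a)}$. Therefore,
\begin{equation} \label{eq:back}
\pi(a)=\rho(c)\in T\quad\mbox{implies}\quad a=c\in T.
\end{equation}

Take any $a_0\in S$ and apply $\pi$ and $\rho$ in turn: $a_1:=\pi(a_0)$, $a_2:=\rho(a_1)$, $a_3:=\pi(a_2)$, and so on. Let $X$ (resp. $Y$) be the nonempty set of elements that occur infinitely often with an even (resp. odd) index. Then $\pi(X)=Y$ and $\rho(Y)=X$, so $\pi$ is injective on $X$, and $\rho$ on $Y$. By~\eqref{eq:add}, $f$ swaps $p+\chi^X$ and $q-\chi^Y$. The inequality $p+\chi^X\le q-\chi^Y$ would give a smaller invariant box. So it fails, which means that $X\cap Y\cap T\ne\emptyset$.

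Thus $a_i=a_{i+k}\in T$ for some $i\ge1$ and some odd $k>0$. One of these two terms is produced by $\pi$ and the other by $\rho$, so~\eqref{eq:back} gives $a_{i-1}=a_{i+k-1}\in T$. Descending in this way, we get $a_1=a_{k+1}$ and $a_0=a_k\in T$. In particular, $\pi(a_0)=a_{k+1}=\rho(a_k)=\rho(a_0)$. As $a_0$ was arbitrary, $T=S$ and $\rho=\pi$, and each element of $S$ is fixed by an odd power of $\pi$. So $\pi$ is a permutation with odd cycles, and~\eqref{eq:cube} follows from~\eqref{eq:add}.

Conversely, an odd cube is invariant by~\eqref{eq:cube}. Any box in it has the form $[p+\chi^X,q-\chi^Y]$ with disjoint $X,Y\subseteq S$. If this box is invariant, then~\eqref{eq:cube} gives $Y\subseteq\pi(X)$ and $X\subseteq\pi(Y)$. A cycle of $\pi$ meeting $X\cup Y$ would then alternate between $X$ and $Y$, which is impossible for an odd cycle. Hence $X=Y=\emptyset$.
\end{proof}

\begin{lemma} \label{lm:type}
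All odd cubes have the same type.
\end{lemma}
\begin{proof}
Let $Q=[p,q]$ and $Q'=[p',q']$ be odd cubes of types $(S,\pi)$ and $(S',\pi')$. The distance from a point $z$ to $Q'$ is the sum, over $a\in A$, of the distances from $z(a)$ to the intervals $[p'(a),q'(a)]$. So the points of $Q$ nearest to $Q'$ form a box. This box is invariant, because $f$ is nonexpansive and maps each of $Q,Q'$ into itself. By Lemma~\ref{lm:cube}, it is the whole of $Q$.

Consequently, for $a\in S$, the consecutive integers $p(a)$ and $q(a)$ are equally far from $[p'(a),q'(a)]$, so both lie in this interval. By symmetry, $S=S'$, and the vector $t:=p'-p=q'-q$ vanishes on $S$. Now for $a\in S$,
$$
|t|\ge|f(p'+\one^a)-f(p+\one^a)|=|t|+|\one^{\pi(a)}-\one^{\pi'(a)}|,
$$
whence $\pi(a)=\pi'(a)$.
\end{proof}

%----------------------- Sec. 4

\section{Transferring to half-partnerships} \label{sec:transfer}

We return to an instance of SPPIC. Replace each edge by two opposite arcs, and let $A$ be the set of all arcs. Write $a^*$ for the arc opposite to $a$, and put $X^*:=\{a^*\colon a\in X\}$ and $z^*(a):=z(a^*)$. Vectors on $E$, such as $b$, are regarded as vectors $z$ on $A$ with $z=z^*$. Identify $E_v$ with the set of arcs \emph{entering} $v$. These sets partition $A$, so the functions $C_v$, acting side by side, form a single CF $C$ on the box $\Bscr:=[0,b]\subset\Zset^A$. Define $f:\Bscr\to\Bscr$ by
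\begin{equation} \label{eq:f}
f(z):=b-(z-C(z))^*.
\end{equation}
In words, each agent is offered the capacity of an edge less what its partner rejects.

The map $f$ is antitone and nonexpansive. Indeed, for $z\ge z'$, we have $z-C(z)\ge z'-C(z')$ by~\eqref{eq:sub}. So $f(z)\le f(z')$, and (MON) gives
$$
|f(z)-f(z')|=|z-z'|-|C(z)|+|C(z')|\le|z-z'|.
$$
For arbitrary $z,z'$, add up these inequalities for the pairs $z\ge z\wedge z'$ and $z'\ge z\wedge z'$.

For a set $\Kscr$ of edge-disjoint cycles, let $S$ be the set of arcs they traverse, and let $\pi(a)$ be the arc following $a\in S$ in its cycle. The pair $(S,\pi)$ determines $\Kscr$, and we call it the \emph{type} of $\Kscr$. The vectors $\xin_v$ and $\xout_v$ are the restrictions to $E_v$ of
\begin{equation} \label{eq:inout}
\xin:=x+\chi^S\qquad\mbox{and}\qquad \xout:=x+\chi^{S^*}=(\xin)^*.
\end{equation}
Conditions (C1) and (C2) say that $\xin$ and $\xout$ are acceptable and that
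\begin{equation} \label{eq:exch}
C(\xout+\chi^X)=\xout+\chi^X-\chi^{\pi(X)^*}
\end{equation}
whenever $X$ is the arc set of a cycle in $\Kscr$ or consists of one arc of $S$.

\begin{lemma} \label{lm:to}
For each odd cube $[p,q]$ of $f$, there is a fully stable half-partnership $(x,\Kscr)$ such that $\Kscr$ has the type of this cube, $\xout=C(p)$ and $\xin=C(q)$.
\end{lemma}
\begin{proof}
Let $(S,\pi)$ be the type of the cube. Put $x:=p+p^*-b$, so that $x=x^*$, and define $\xin,\xout$ by~\eqref{eq:inout}. Since $C(z)=z+f(z)^*-b$, relation~\eqref{eq:cube} becomes
\begin{equation} \label{eq:Ccube}
C(p+\chi^X)=\xout+\chi^X-\chi^{\pi(X)^*}\qquad\mbox{for all $X\subseteq S$.}
\end{equation}
In particular, $\xout=C(p)$ and $\xin=C(q)$, so both are acceptable. Also $p+\chi^X\ge\xout+\chi^X\ge C(p+\chi^X)$, and (CON) gives~\eqref{eq:exch} for all $X\subseteq S$.

Suppose that $a,a^*\in S$. Then $f(q)(a^*)=p(a^*)<b(a)$, that is, $C(q)(a)<q(a)$. By (CON), $C(q-\one^a)=C(q)$, and~\eqref{eq:Ccube} with $X=S-\{a\}$ yields $\pi(a)=a^*$. Likewise $\pi(a^*)=a$, so $\pi$ has a cycle of length two; a contradiction. Hence $S\cap S^*=\emptyset$, and $x=\xin\wedge\xout$ lies in $[0,b]$.

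If $a\in S$ enters $v$, then $C(p+\one^a)$ and $C(p)$ can differ only within $E_v$. So $\pi(a)^*$ enters $v$ by~\eqref{eq:Ccube}, i.e. $\pi(a)$ leaves $v$. Thus the cycles of $\pi$ form a set $\Kscr$ of edge-disjoint odd cycles in $G$, and $(x,\Kscr)$ is a half-partnership.

Finally, if an arc $a$ is interesting under $C(z)$, then $z(a)=C(z)(a)<b(a)$ by Lemma~\ref{lm:interest}, and therefore
$$
z(a)<b(a)=f(z)(a^*).
$$
If $a$ were interesting under $\xin=C(q)$, and $a^*$ under $\xout=C(p)$, this would give both $q(a)<b(a)$ and $q(a)=b(a)$. So (C3) holds. If both $a$ and $a^*$ were interesting under $C(p)$, we would have $p<b=q$ on these two arcs, contrary to $S\cap S^*=\emptyset$. So (C4) holds.
\end{proof}

\begin{lemma} \label{lm:from}
If a half-partnership $(x,\Kscr)$ satisfies {\rm(C4)}, then $f$ has an odd cube of the same type $(S,\pi)$ as $\Kscr$.
\end{lemma}
\begin{proof}
Using (C4), choose for each edge one of its two arcs that is not interesting under $\xout$. Let $N$ be the set of chosen arcs. The arcs in $S$ are interesting by (C2), so $S^*\subseteq N$. Put $p:=b$ on $N$ and $p:=x$ on $N^*=A-N$. Then $p\ge\xout$, with equality outside $N$, and Lemma~\ref{lm:interest} gives $C(p)=\xout$. Since $p+p^*=b+x$, we have
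$$
q:=f(p)=b-p^*+\xin=p+\chi^S.
$$

Let $a\in S$ and $c:=\pi(a)^*$; then $c\ne a$. By (C2) and~\eqref{eq:sub}, applied to $p+\one^a\ge\xout+\one^a$, we have $C(p+\one^a)(c)<\xout(c)=C(p)(c)$. So $f(p+\one^a)$ is smaller than $q$ at the arc $c^*=\pi(a)$. Being within distance 1 of $q$, it equals $q-\one^{\pi(a)}$. Now~\eqref{eq:add} gives~\eqref{eq:cube}.
\end{proof}

\begin{theorem} \label{tm:main}
Every instance of SPPIC has a stable half-partnership, and moreover a fully stable one. Any two fully stable half-partnerships $(x,\Kscr)$ and $(x',\Kscr')$ satisfy $\Kscr=\Kscr'$. If this common set is empty, then $x$ is a stable partnership; otherwise no stable partnership exists.
\end{theorem}
\begin{proof}
A minimal box of $f$ is an odd cube by Lemma~\ref{lm:cube}, and Lemma~\ref{lm:to} turns it into a fully stable half-partnership. By Lemmas~\ref{lm:from} and~\ref{lm:type}, the sets $\Kscr$ and $\Kscr'$ have the same type, so they coincide. The last assertion follows, since $y$ is a stable partnership exactly when $(y,\emptyset)$ is fully stable.
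\end{proof}

%----------------------- Sec. 5

\section{Concluding remarks} \label{sec:concl}

\noindent\textbf{I.} The proof is constructive. In the first part of the proof of Lemma~\ref{lm:cube}, minimality serves only to exclude two ways of shrinking an invariant box $[p,q]$: to $[f(q),f(p)]$, and to $[p+\chi^X,q-\chi^Y]$, where $X,Y$ come from some $a_0\in S$. Start with $\Bscr$ and shrink in these ways as long as possible. The final box is an odd cube, and $x=p+p^*-b$ together with the cycles of $\pi$ is a fully stable half-partnership.

Each step decreases $|q-p|$, which is initially at most $2\bmax|E|$, where $\bmax$ is the largest capacity. A step needs $2|V|$ evaluations of the functions $C_v$ to find $f(p)$ and $f(q)$, and at most $4|E|$ more to find $\pi$ and $\rho$. For a connected graph, the total is $O(\bmax|E|^2)$ oracle calls. In comparison, the bound given in~\cite{karz} for building the rotation poset $\Pi$ is $O(|E|^2(\bmax|\Pi|+|\Pi|^2))$ calls, where $|\Pi|=O(\bmax|E|)$.
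\medskip

\noindent\textbf{II.} We show that the half-partnership constructed in~\cite{karz} is fully stable, so that adding (C4) does not change the canonical object. For acceptable $y,y'\in\Bscr$, write $y\preceq y'$ if $C(y\vee y')=y'$. By (CON), $z\le z'$ implies $C(z)\preceq C(z')$.

\begin{lemma} \label{lm:inside}
For each stable half-partnership $(x,\Kscr)$, there is a fully stable one $(y,\Kscr')$ with $\xout\preceq y^{\rm out}\preceq y^{\rm in}\preceq\xin$.
\end{lemma}
\begin{proof}
Form $N$ by choosing one arc not interesting under $\xout$ from each edge that has such an arc. By (C2), $N\cap S=\emptyset$. Put $p:=b$ on $N$ and $p:=\xout$ elsewhere. Then $C(p)=\xout$ by Lemma~\ref{lm:interest}, and $q:=f(p)$ equals $\xin$ on $N^*$ and $b$ elsewhere. So $q\ge p$ and $q\ge\xin$.

We claim that $C(q)(a)\le\xin(a)$ for each arc $a$. This is clear for $a\in N^*$. If $a^*$ is interesting under $\xout$, then $C(\xin+\one^a)=\xin$ by (C3), and~\eqref{eq:sub} applies to $q\ge\xin+\one^a$. In the remaining case, $a\in N$ and $a^*\notin S$. Then $p(a)=b(a)$, and (SUB) gives $C(q)(a)\le C(p)(a)=x(a)$.

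Now (CON) yields $C(q)=\xin$, whence $f(q)=p$. So $[p,q]$ is invariant and contains an odd cube $[p',q']$. Apply Lemma~\ref{lm:to} to this cube and use $p\le p'\le q'\le q$.
\end{proof}

Identify the arc from $u$ to $v$ with the edge $u^0v^1$ of the double cover in~\cite{karz}. Then the four vectors in the lemma are stable in the cover, by (C1) and (C3), and $\preceq$ is the lattice order there. For the pair $(x,\Kscr)$ constructed in~\cite[Sec.~5]{karz}, one passes from $\xout$ to $\xin$ by applying once each of the pairwise incomparable rotations $\chi^K-\chi^{K^*}$, $K\in\Kscr$. By the poset representation~\cite[Sec.~3.4]{karz}, which we invoke only for this comparison, the stable vectors between $\xout$ and $\xin$ are
$$
z_\Lscr:=\xout+\sum_{K\in\Lscr}(\chi^K-\chi^{K^*}),\qquad\Lscr\subseteq\Kscr,
$$
ordered by inclusion of the sets $\Lscr$. If $y^{\rm out}=z_\Lscr$, then $y^{\rm in}=z_\Lscr^*=z_{\Kscr-\Lscr}$, and $y^{\rm out}\preceq y^{\rm in}$ forces $\Lscr=\emptyset$. Thus $\xout=y^{\rm out}$. Since (C4) depends on this vector only, $(x,\Kscr)$ is fully stable, and $\Kscr$ is the set given by Theorem~\ref{tm:main}.

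\end{document}
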